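# Inference in Exponential Random Graph Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** An exponential random graph model (ERGM) is an exponential family on $n$-vertex graphs whose sufficient statistics are the densities of fixed subgraphs $H_1,\dots,H_k$. We determine which of these models can be estimated from one observed graph. Attach to each $H_r$ the vector that counts its edges, two-stars and triangles. If these vectors are linearly independent, the maximum pseudolikelihood estimate (MPLE) is $\sqrt n$-consistent at every point of $\mathbb R^k$. If they are dependent, no estimator is consistent on any open subset of the replica symmetric phase. In particular, no model with four or more statistics has an everywhere consistent estimator. The negative result comes from an expansion of the log-partition function with bounded error. It shows that in this phase an ERGM is determined, up to contiguity, by exactly three numbers, for which we give closed-form estimates.

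## 1. Introduction

Exponential random graph models go back to Frank and Strauss [14] and are a standard way to describe dependence among the ties of a network. The data is one graph on $[n]$, written as $x\in\{0,1\}^{E_n}$, where $E_n$ is the set of the $N=\binom n2$ pairs. For a graph $H$ with $|H|\ge1$ edges and $v(H)$ vertices, none of them isolated, put
$$
t(H,x)=\frac{(n-v(H))!}{n!}\sum_{\phi:V(H)\hookrightarrow[n]}\ \prod_{uu'\in E(H)}x_{\phi(u)\phi(u')},\qquad T_H(x)=N\,t(H,x). \tag{1.1}
$$
Thus $T_H$ is a multiple of the number of copies of $H$. Fix graphs $H_1,\dots,H_k$, where $H_1=K_2$ is an edge. The model with parameter $\beta\in\mathbb R^k$ is
$$
\mathbb P_\beta(x)=\exp\Big\{\sum_{r=1}^k\beta_rT_{H_r}(x)-\Lambda_n(\beta)\Big\}, \tag{1.2}
$$
and $\Lambda_n$ is its log-partition function.

Since $\Lambda_n$ is hard to compute, these models have long been fitted by pseudolikelihood [1, 21]. It has been unclear when this method, or any other, recovers $\beta$ from one graph. Bhamidi, Bresler and Sly [2] and Chatterjee and Diaconis [10] showed that in large parts of the parameter space a sample has the same graph limit as an Erdős–Rényi graph. This suggests that only the edge density can be learned.

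Finer statistics do carry information, however. Mukherjee and Xu [19] consistently estimated both parameters of the ferromagnetic two-star model, and Bresler and Nagaraj [4] gave single-sample tests against the Erdős–Rényi model. Stewart and Schweinberger [20] obtained pseudolikelihood rates for network models with additional structure. To our knowledge, no criterion for the estimability of (1.2) was known, and consistency of the MPLE at all $\beta$ was open even for the edge–triangle model.

In this paper we give such a criterion. Let $\nu(H)\in\mathbb Z^3$ list the numbers of edges, two-stars and triangles of $H$. *An estimator that is consistent at every $\beta$ exists if and only if $\nu(H_1),\dots,\nu(H_k)$ are linearly independent, and then the MPLE is one* (Theorem 2.1 and Corollary 2.4). In the replica symmetric phase, with parameters of either sign, we also compute $\Lambda_n$ up to $O(1)$ (Theorem 2.2) and classify the models up to contiguity (Theorem 2.3).

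The approach comes from the work of Bhattacharya and Mukherjee [3] on one-parameter Ising models. They showed that the order of the log-partition function governs estimation even when it is far below the number of variables. The pseudolikelihood score can be controlled at that smaller scale, by refining an argument of Chatterjee [6], and a bounded log-partition function rules out consistent tests. In an ERGM three orders occur together: $n^2$ in one direction, $n$ in at most two more, and $1$ in all the others. Graph limits see only the first.

Two other lines of work are related. For ferromagnetic ERGMs, central limit theorems have been proved for subgraph counts [12, 22], and for the two-star count given the number of edges [13]. For spin systems, single-sample pseudolikelihood has been extended to several parameters [11, 15, 17] and to tensor interactions [18].

### 1.1. Organization

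Section 2 states the main results and Section 3 applies them. Section 4 proves consistency of the MPLE. Section 5 proves the results on the replica symmetric phase. The technical estimates for these two sections are in Appendices A and B.

## 2. Consistency of the MPLE

For a function $g$ of the graph, let $\partial_eg=g|_{x_e=1}-g|_{x_e=0}$, and set $m_e=(\partial_eT_{H_r})_{r\le k}$. Given the other edges, $x_e$ has log-odds $\beta\cdot m_e$.

**Definition 2.1.** The MPLE $\hat\beta_n$ is the maximizer of
$$
\ell(\beta)=\sum_{e\in E_n}\big\{x_e\,\beta\cdot m_e-\log(1+e^{\beta\cdot m_e})\big\}.
$$

Write $\vee$ for the two-star and $\triangle$ for the triangle. Let $s(F,H)$ be the number of edge subsets of $H$ that form a copy of $F$. The *signature* of $H$ is
$$
\nu(H)=\big(|H|,\ s(\vee,H),\ s(\triangle,H)\big).
$$

**Theorem 2.1.** *Suppose $\nu(H_1),\dots,\nu(H_k)$ are linearly independent, and let $\beta\in\mathbb R^k$ be arbitrary. With $\mathbb P_\beta$-probability tending to one the MPLE exists and is unique, and*
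$$
\sqrt n\,|\hat\beta_n-\beta|=O_P(1),\qquad \sum_e\big((\hat\beta_n-\beta)\cdot m_e\big)^2=O_P(1). \tag{2.1}
$$

The theorem covers critical points, phase coexistence and broken symmetry. Its proof bounds the score by the observed information, and then bounds the information from below using three identities of Euler type.

For the converse we need some facts about graph limits. A graphon is a symmetric measurable function $W:[0,1]^2\to[0,1]$. Put $t(H,W)=\int\prod_{uu'\in E(H)}W(z_u,z_{u'})\,dz$ and
$$
\psi_\beta(W)=\sum_r\beta_r\,t(H_r,W)-\int I(W),\qquad I(z)=z\log z+(1-z)\log(1-z).
$$
Chatterjee and Diaconis [10, Theorems 3.1 and 3.2] proved that
$$
N^{-1}\Lambda_n(\beta)\to\sup_W\psi_\beta(W), \tag{2.2}
$$
and that the cut distance from the sample to the compact set of maximizers tends to zero in probability. (They use homomorphism densities. This changes the exponent in (1.2) by $O(n)$ and affects neither statement.)

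**Definition 2.2.** The *replica symmetric phase* $\mathcal R$ is the interior of the set of $\beta$ for which $\psi_\beta$ has a unique maximizer and that maximizer is a constant $p=p(\beta)$.

When $\beta_2,\dots,\beta_k>0$, all maximizers are constant [10, Theorem 4.1]. The resulting scalar problem has a unique nondegenerate maximizer for all but countably many $\beta_1$. So $\mathcal R$ contains almost every ferromagnetic parameter, at arbitrarily low temperature. It also contains a neighborhood of the line $\beta_2=\dots=\beta_k=0$ [10, Section 6].

For $p\in(0,1)$ define $\rho=p(1-p)$ and
$$
c_F(\beta,p)=\sum_r\beta_r\,s(F,H_r)\,p^{|H_r|-|F|}. \tag{2.3}
$$
For $\beta\in\mathcal R$ we write $c_F=c_F(\beta,p(\beta))$. Stationarity of $p$ says that $c_{K_2}=\log\frac p{1-p}$.

**Theorem 2.2.** *If $\beta\in\mathcal R$, then $\rho c_\vee<1$ and*
$$
\Lambda_n(\beta)=N\psi_\beta(p)+n\Psi(c_\vee,c_\triangle)+O(1),
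$$
*where*
$$
\Psi(c_\vee,c_\triangle)=-\tfrac12\log(1-\rho c_\vee)-\tfrac12\rho c_\vee+\tfrac34\rho^3c_\triangle^2 .
$$

Upper bounds for the error in (2.2), valid at every $\beta$, go back to Chatterjee and Dembo [8]. Theorem 2.2 identifies this error on $\mathcal R$. Only two of the coefficients $c_F$ enter at order $n$, and this is reflected in the next result.

**Theorem 2.3.** *Consider two models (1.2), possibly built from different graphs, each with a parameter in its replica symmetric phase. If they have the same triple $(p,c_\vee,c_\triangle)$, they are mutually contiguous, so no test between them is consistent. Otherwise a consistent test exists.*

**Corollary 2.4.** *Let $\beta\in\mathcal R$.*

(a) *If the signatures are linearly dependent, there is $a\ne0$ such that $\mathbb P_{\beta+ta}$ and $\mathbb P_\beta$ are mutually contiguous for all small $t$. Hence no estimator is consistent on a neighborhood of $\beta$.*

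(b) *If $k\ge2$, there is $a\neq0$ such that $\mathbb P_{\beta+a/\sqrt n}$ and $\mathbb P_\beta$ are mutually contiguous. Hence no estimator has error $o_P(n^{-1/2})$ under both, and the rate in Theorem 2.1 is optimal.*

**Remark 2.1.** When the signatures are dependent, we make no claim about parameters outside $\mathcal R$. A nonconstant graph limit may reveal more than three numbers.

## 3. Applications

### 3.1. Models with small subgraphs

The criterion can be checked by hand.

| Statistics besides edges | Signatures | Everywhere consistent estimator |
|---|---|---|
| triangle | $(3,3,1)$ | yes |
| two-star, triangle | $(2,1,0),(3,3,1)$ | yes |
| triangle, four-cycle | $(3,3,1),(4,4,0)$ | yes |
| two-star, three-star | $(2,1,0),(3,3,0)$ | no |
| triangle, $K_4$ | $(3,3,1),(6,12,4)$ | no |
| any three or more | | no |

### 3.2. Two-parameter models

With two parameters, the rate changes when symmetry is broken.

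**Corollary 3.1.** *Let $k=2$ and let $H_2$ contain a two-star.*

(a) *The MPLE is $\sqrt n$-consistent at every $\beta$, and this rate is optimal on $\mathcal R$.*

(b) *If no maximizer of $\psi_\beta$ is constant, then $n|\hat\beta_n-\beta|=O_P(1)$.*

In the edge–triangle model, case (b) occurs when $\beta_2$ is sufficiently negative [10, Section 6].

### 3.3. Estimation in the replica symmetric phase

The three numbers in Theorem 2.3 can be estimated without knowing $H_1,\dots,H_k$. Let $\hat p=t(K_2,x)$ and $\hat\rho=\hat p(1-\hat p)$. Applying (1.1) to the centered array $x-\hat p$, put $\hat V=n\,t(\vee,x-\hat p)$ and
$$
\hat c_\vee=\frac{\hat V}{\hat\rho(\hat\rho+\hat V)},\qquad \hat c_\triangle=\frac{n\,t(\triangle,x-\hat p)}{3\hat\rho^{3}} .
$$

**Theorem 3.2.** *If $\beta\in\mathcal R$, then $n(\hat p-p)=O_P(1)$ and*
$$
\sqrt n\,(\hat c_\vee-c_\vee,\ \hat c_\triangle-c_\triangle)\ \xrightarrow{d}\ \mathcal N\Big(0,\ \operatorname{diag}\Big(\frac{2(1-\rho c_\vee)^2}{\rho^2},\ \frac2{3\rho^3}\Big)\Big).
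$$

## 4. Proof of consistency of the MPLE

### 4.1. Technical lemmas

Throughout, $C$ and $\kappa$ are positive constants that do not depend on $n$ and may change from line to line. If a set $A$ of edges covers $v(A)$ vertices and $\partial_A=\prod_{e\in A}\partial_e$, then (1.1) gives
$$
|\partial_AT_H|\le Cn^{2-v(A)}. \tag{4.1}
$$
Let $\pi_e$ be the conditional probability of $x_e=1$ given the other edges. Put $\xi_e=x_e-\pi_e$ and $w_e=\pi_e(1-\pi_e)$. Then $\kappa\le\pi_e\le1-\kappa$, and for every function $g$,
$$
\mathbb E[\xi_eg]=\mathbb E[w_e\,\partial_eg]. \tag{4.2}
$$

Let $\mathcal S\subseteq E_n$. We call a family $(g_e)_{e\in\mathcal S}$ *local* if $g_e$ does not depend on $x_e$, $|g_e|\le C$, and
$$
|\partial_fg_e|\le Cn^{-|f\setminus e|}\qquad\text{for distinct }e,f\in\mathcal S .
$$
Here $|f\setminus e|\in\{1,2\}$ counts the endpoints of $f$ outside $e$. By (4.1), the families $(m_e)$ and $(\pi_e)$ are local.

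The following lemmas are proved in Appendix A. The first is an instance of Chatterjee's method [7], which Chatterjee and Dey [9] applied to ERGMs. Its constants are uniform over bounded sets of parameters.

**Lemma 4.1.** *Let $(g_e)_{e\in\mathcal S}$ be local and real-valued, and let $Z=\sum_{e\in\mathcal S}\xi_eg_e$. Then $\mathbb Ee^{tZ}\le e^{Ct^2|\mathcal S|}$ for $|t|\le1$, and $\|Z\|_q\le C_q|\mathcal S|^{1/2}$ for all $q<\infty$.*

The information has different orders in different directions, and these directions may be random. The second lemma therefore normalizes by the observed values.

**Lemma 4.2.** *If $(g_e)_{e\in E_n}$ is local and $\mathbb R^k$-valued, then*
$$
\sup_{a\ne0}\frac{|\sum_e\xi_e\,a\cdot g_e|}{\big(\sum_e(a\cdot g_e)^2+n|a|^2\big)^{1/2}}=O_P(1).
$$

Write $\|a\|_x^2=\sum_e(a\cdot m_e)^2$.

**Lemma 4.3.** *If the signatures are linearly independent, then $\sup_{a\ne0}\sqrt n\,|a|/\|a\|_x=O_P(1)$.*

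### 4.2. Completing the proof of Theorem 2.1

We have $\nabla\ell(\beta)=\sum_e\xi_em_e$. The $m_e$ are bounded, so Taylor's formula gives
$$
\ell(\beta+a)-\ell(\beta)\le a\cdot\nabla\ell(\beta)-\kappa\|a\|_x^2\qquad(|a|\le1).
$$
Fix $\delta>0$. By Lemmas 4.2 and 4.3 there is $K$ such that, for large $n$ and with probability at least $1-\delta$, all $a$ satisfy
$$
\sqrt n\,|a|\le K\|a\|_x,\qquad |a\cdot\nabla\ell(\beta)|\le K\|a\|_x .
$$
On this event $\ell$ is strictly concave. The ellipsoid $\|a\|_x=2K/\kappa$ lies in the unit ball for large $n$, and on it $\ell(\beta+a)<\ell(\beta)$. So the maximizer exists, is unique, and lies inside the ellipsoid. This gives both bounds in (2.1). ∎

### 4.3. Proof of Corollary 3.1

Part (a) follows from Theorem 2.1 and Corollary 2.4(b).

For (b), let $\|z\|_\square=n^{-2}\max|\sum_{i\ne j}a_ib_jz_{ij}|$, the maximum being over $a,b\in[-1,1]^n$. It is attained at sign vectors. Lemma 4.1 and a union bound over the $4^n$ pairs of sign vectors give $\|x-\pi\|_\square=o_P(1)$.

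The maximizers form a compact set containing no constant. So, with probability tending to one, $x$ is at cut distance at least $\kappa$ from every constant, and the same then holds for $\pi$. Since $\pi_e$ is a Lipschitz function of $\partial_eT_{H_2}$, the empirical variance of $(\partial_eT_{H_2})_e$ is bounded below. As $m_e=(1,\partial_eT_{H_2})$ is bounded, it follows that $\|a\|_x^2\ge\kappa n^2|a|^2$ for all $a$. Now use the second bound in (2.1). ∎

## 5. Proofs of Theorems 2.2, 2.3 and 3.2

### 5.1. The centered model

Fix $p\in(0,1)$ and let $\mu_p$ be the law of $G(n,p)$. Put $y=x-p$ and $U_F=N\,t(F,y)$. These are the centered subgraph counts of Janson [16]. Expanding $x=p+y$ gives
$$
\sum_r\beta_rT_{H_r}=N\sum_r\beta_rp^{|H_r|}+\sum_Fc_F(\beta,p)\,U_F .
$$
For a vector $c=(c_F)$ indexed by graphs with at least two edges, define
$$
R=\sum_{|F|\ge2}c_FU_F,\qquad Z_n(c)=\mathbb E_{\mu_p}e^R,\qquad \mathbb Q_c=Z_n(c)^{-1}e^R\mu_p .
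$$
Whenever $c_{K_2}(\beta,p)=\log\frac p{1-p}$, the choice $c_F=c_F(\beta,p)$ yields
$$
\mathbb P_\beta=\mathbb Q_c,\qquad \Lambda_n(\beta)=N\psi_\beta(p)+\log Z_n(c). \tag{5.1}
$$

Let $I_p(z)=z\log\frac zp+(1-z)\log\frac{1-z}{1-p}$. For $\varepsilon\in(0,1)$ and $K\geq4$, let $\mathcal C=\mathcal C(p,\varepsilon,K)$ be the set of $c$ that are supported on graphs with at most $K$ vertices, have $|c_F|\le K$, and satisfy
$$
\sum_Fc_F\,t(F,W-p)\le(1-\varepsilon)\int I_p(W)\qquad\text{for all graphons }W. \tag{5.2}
$$
This set is compact and convex, and it contains $0$. For $|F|\ge2$, the Cauchy–Schwarz and Pinsker inequalities give
$$
|t(F,W-p)|\le\int(W-p)^2\le\tfrac12\int I_p(W).
$$
So (5.2) survives small changes of $c$, with $\varepsilon/2$ in place of $\varepsilon$.

**Lemma 5.1.** *If $\beta\in\mathcal R$ and $p=p(\beta)$, then $(c_F(\beta,p))_{|F|\ge2}\in\mathcal C(p,\varepsilon,K)$ for some $\varepsilon$ and $K$.*

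*Proof.* By uniqueness of the maximizer, $p(\cdot)$ is continuous on $\mathcal R$. The stationarity equation makes it injective in $\beta_1$, hence strictly monotone in $\beta_1$. By the intermediate value theorem, for $\alpha>1$ close to $1$ there is $\beta'=(\beta_1',\alpha\beta_2,\dots,\alpha\beta_k)\in\mathcal R$ with $p(\beta')=p$. Then
$$
0\ge\psi_{\beta'}(W)-\psi_{\beta'}(p)=\alpha\sum_{|F|\ge2}c_F(\beta,p)\,t(F,W-p)-\int I_p(W).
$$
This is (5.2) with $1-\varepsilon=1/\alpha$. ∎

The main estimate is the following. It is proved in Appendix B.

**Proposition 5.2.** *For $c\in\mathcal C$ we have $\rho c_\vee\le1-\varepsilon$. Uniformly over $\mathcal C$,*
$$
\mathbb E_c(U_\vee,U_\triangle)=n\nabla\Psi(c_\vee,c_\triangle)+O(1),\qquad \mathbb E_cU_F=O(1)\ \text{ if }v(F)\ge4,
$$
*and $\mathbb E_c\,t(K_2,y)^2=O(n^{-2})$.*

### 5.2. Proof of Theorem 2.2

Use Lemma 5.1 and (5.1). Since $tc\in\mathcal C$ for $t\in[0,1]$, Proposition 5.2 gives
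$$
\log Z_n(c)=\int_0^1\sum_Fc_F\,\mathbb E_{tc}U_F\,dt=n\Psi(c_\vee,c_\triangle)+O(1).\qquad∎
$$

### 5.3. Proof of Theorem 3.2

Let $U=(U_\vee,U_\triangle)$ and $h\in\mathbb R^2$. Obtain $c^t$ from $c$ by adding $th/\sqrt n$ to $(c_\vee,c_\triangle)$. For large $n$, the vectors $c^t$ with $t\in[0,1]$ lie in one class $\mathcal C$. Hence
$$
\log\mathbb E_ce^{h\cdot U/\sqrt n}=\int_0^1\frac{h\cdot\mathbb E_{c^t}U}{\sqrt n}\,dt=\sqrt n\,h\cdot\nabla\Psi+\tfrac12h^{\top}\nabla^2\Psi\,h+O(n^{-1/2}).
$$
Therefore $\sqrt n\,(U/n-\nabla\Psi)$ converges in law to $\mathcal N(0,\nabla^2\Psi)$, where
$$
\nabla\Psi=\Big(\frac{\rho^2c_\vee}{2(1-\rho c_\vee)},\ \frac32\rho^3c_\triangle\Big).
$$

Put $\delta=\hat p-p$, which is $O_P(1/n)$ by Proposition 5.2. We have
$$
t(\vee,y-\delta)=t(\vee,y)-\delta^2,\qquad t(\triangle,y-\delta)=t(\triangle,y)-3\delta\,t(\vee,y)+2\delta^3 .
$$
It follows that $(\hat c_\vee,\hat c_\triangle)=(\nabla\Psi)^{-1}(U/n)+O_P(1/n)$. The delta method gives the limiting covariance $(\nabla^2\Psi)^{-1}$, which is the stated matrix. ∎

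### 5.4. Non-existence of consistent tests

Let $D$ denote Kullback–Leibler divergence. For $c,c'\in\mathcal C$, Proposition 5.2 gives
$$
\begin{aligned}
D(\mathbb Q_c\|\mathbb Q_{c'})+D(\mathbb Q_{c'}\|\mathbb Q_c)&=\sum_F(c_F-c_F')(\mathbb E_cU_F-\mathbb E_{c'}U_F)\\
&\le C+Cn\big\{(c_\vee-c_\vee')^2+(c_\triangle-c_\triangle')^2\big\}.
\end{aligned}\tag{5.3}
$$
As in [3, Proposition 6.1], bounded divergence implies contiguity. Indeed, every event $A$ satisfies $\mathbb Q(A)\log(1/\mathbb Q'(A))\le D(\mathbb Q\|\mathbb Q')+\log2$.

*Proof of Theorem 2.3.* If the triples agree, Lemma 5.1 puts both models in one class $\mathcal C$, and (5.3) is bounded. If they differ, the estimates of Theorem 3.2 give a consistent test. ∎

*Proof of Corollary 2.4.* Let $p=p(\beta)$. If $c_{K_2}(a,p)=0$, then (5.1) applies to $\beta+ta$ with the same $p$. For small $t$ the coefficient vectors lie in one class $\mathcal C$.

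For (a), choose $b\ne0$ with $\sum_rb_r\nu(H_r)=0$ and set $a_r=b_rp^{-|H_r|}$. Then $c_F(a,p)=0$ for $F=K_2,\vee,\triangle$, so (5.3) is bounded. For (b), take any $a\ne0$ with $c_{K_2}(a,p)=0$ and apply (5.3) with $t=n^{-1/2}$. ∎

## Appendix A. Proofs of technical lemmas

### A.1. Proof of Lemma 4.1

Since $(g_e)$ and $(\pi_e)$ are local, $|\partial_fZ|\le C$ for $f\in\mathcal S$. By (4.2), for $|t|\le1$,
$$
\big|\mathbb E[Ze^{tZ}]\big|=\Big|\sum_{e\in\mathcal S}\mathbb E[w_eg_e\,\partial_ee^{tZ}]\Big|\le C|t|\,|\mathcal S|\,\mathbb Ee^{tZ}.
$$
Integrating in $t$ gives the first claim. Taking $t=\pm|\mathcal S|^{-1/2}$ gives the second. ∎

### A.2. Proof of Lemma 4.2

We first show that arbitrary vector-valued functions $h_e$ satisfy
$$
\mathbb E\Big|\sum_e\xi_eh_e\Big|^2\le C\,\mathbb E\Big[\sum_e|h_e|^2+\sum_{e,f}|\partial_fh_e|^2+\Big(\sum_e|\partial_eh_e|\Big)^2\Big]. \tag{A.1}
$$
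Suppose that $h_e$ does not depend on $x_e$. For $e\ne f$, write $h_e=\bar h_e+x_f\partial_fh_e$ and $h_f=\bar h_f+x_e\partial_eh_f$, so that
$$
h_e\cdot h_f=\bar h_e\cdot h_f+x_f\,\partial_fh_e\cdot\bar h_f+x_ex_f\,\partial_fh_e\cdot\partial_eh_f .
$$
The first term does not depend on $x_f$, and the second does not depend on $x_e$. Apply (4.2) at $f$ and at $e$ respectively, using $|\partial_f\xi_e|\le Cn^{-|f\setminus e|}$. This gives
$$
|\mathbb E[\xi_e\xi_f\,h_e\cdot h_f]|\le Cn^{-|f\setminus e|}\,\mathbb E\big(|h_e|^2+|h_f|^2\big)+C\,\mathbb E\big(|\partial_fh_e|^2+|\partial_eh_f|^2\big).
$$
Summing over $e$ and $f$ proves (A.1) in this case.

In general, replace $h_e$ by $h_e|_{x_e=0}$. The sum $\sum_e\xi_eh_e$ changes by at most $\sum_e|\partial_eh_e|$. The first two expectations on the right of (A.1) grow by at most a constant factor, because $1-\pi_e\ge\kappa$. So (A.1) holds.

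Now let $G$ be the $(N+k)\times k$ matrix whose rows are the $g_e$ followed by the rows of $\sqrt n\,I_k$. Put $L=G(G^\top G)^{-1}$ and $h_e=Lg_e$. The supremum in the lemma equals $|\sum_e\xi_eh_e|$. Also $\|L\|\le n^{-1/2}$ and $\sum_e|h_e|^2\le k$.

Let $G',L'$ be these matrices after one edge is flipped. Locality gives $\|G'-G\|\le Cn^{-1/2}$. For $z\in\mathbb R^k$ write $u=Lz=Gb$, so that $G^\top u=z$ and $|b|\le n^{-1/2}|u|$. With the orthogonal projection $\Pi'=L'G'^\top$,
$$
L'z-Lz=(I-\Pi')(G'-G)b-L'(G'-G)^\top u .
$$
Thus $|L'z-Lz|\le C|Lz|/n$, and
$$
|\partial_fh_e|\le Cn^{-1}|h_e|+n^{-1/2}|\partial_fg_e| .
$$
We have $\sum_e|\partial_fg_e|^2\le C/n$, $\partial_eg_e=0$ and $\sum_e|h_e|\le\sqrt{Nk}$. So all three terms in (A.1) are bounded. ∎

### A.3. Proof of Lemma 4.3

Let $\sum'$ run over ordered triples $(i,j,l)$ of distinct vertices. Every monomial of $T_H$ is a copy of $H$, so
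$$
\begin{gathered}
\sum_ex_e\,\partial_eT_H=|H|\,T_H,\qquad {\sum}'x_{ij}x_{il}\,\partial_{ij}\partial_{il}T_H=2s(\vee,H)\,T_H,\\
{\sum}'x_{ij}x_{il}x_{jl}\,\partial_{ij}\partial_{il}\partial_{jl}T_H=6s(\triangle,H)\,T_H .
\end{gathered}\tag{A.2}
$$
Put $T_a=\sum_ra_rT_{H_r}$. We bound the three left sides, for $T_a$, in terms of $\|a\|_x$. No $O_P$ term below depends on $a$.

The first left side is at most $\sqrt N\|a\|_x$ in absolute value. For the other two, let $\zeta_e=\xi_e/(1-\pi_e)$. Since $\zeta_ex_e=x_e$, every function $g$ satisfies
$$
\zeta_e\,g=x_e\,\partial_eg+\zeta_e\,(g|_{x_e=0}). \tag{A.3}
$$
Let $b_{ijl}$ be either $x_{ij}$ or $x_{ij}\cdot(\zeta_{jl}|_{x_{il}=0})$. It is bounded, it does not depend on $x_{il}$, and $|\partial_fb_{ijl}|\le Cn^{-|f\setminus\{i,j,l\}|}$. Apply (A.3) with $e=il$ and $g=a\cdot m_{ij}$, multiply by $b_{ijl}$, and sum:
$$
{\sum}'b_{ijl}\,x_{il}\,\partial_{il}\partial_{ij}T_a=\sum_{i\ne j}(a\cdot m_{ij})Z_{ij}-n\sum_e\xi_e\,a\cdot g_e . \tag{A.4}
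$$
Here
$$
Z_{ij}=\sum_{l\ne i,j}\zeta_{il}b_{ijl},\qquad g_{il}=\frac1{n(1-\pi_{il})}\sum_{j\ne i,l}\big(b_{ijl}m_{ij}+b_{lji}m_{lj}\big)\big|_{x_{il}=0}.
$$

Lemma 4.1 with $\mathcal S=\{il:l\ne i,j\}$ gives $\mathbb EZ_{ij}^2\le Cn$. So the first sum on the right of (A.4) is at most $O_P(n^{3/2})\|a\|_x$. The family $(g_e)$ is local, and Cauchy–Schwarz gives $\sum_e(a\cdot g_e)^2\le C(\|a\|_x^2+|a|^2)$. By Lemma 4.2, the absolute value of (A.4) is therefore at most
$$
O_P(n^{3/2})\,(\|a\|_x+|a|).
$$

With $b_{ijl}=x_{ij}$, the left side of (A.4) is the second expression in (A.2). With the other choice of $b_{ijl}$, replacing $\zeta_{jl}|_{x_{il}=0}$ by $\zeta_{jl}$ costs $O(n)|a|$, by (4.1). Then (A.3) with $e=jl$ turns the left side into the third expression in (A.2), plus
$$
{\sum}'\zeta_{jl}\,x_{ij}x_{il}\,(\partial_{ij}\partial_{il}T_a)|_{x_{jl}=0}.
$$
Summing over $i$ first puts this in the form $\sum_e\xi_e\,a\cdot\tilde g_e$ with $(\tilde g_e)$ local. By Lemma 4.1 it is $O_P(n)|a|$.

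Combining the three bounds,
$$
\Big|\sum_ra_rT_{H_r}\,\nu(H_r)\Big|\le O_P(n^{3/2})\,(\|a\|_x+|a|).
$$
Since $\pi_e\ge\kappa$, the model stochastically dominates $G(n,\kappa)$. So with probability tending to one, every $T_{H_r}$ is at least a constant times $n^2$. By linear independence, the left side is then at least a constant times $n^2|a|$. Thus $\sqrt n|a|\le O_P(1)(\|a\|_x+|a|)$, and the term $|a|$ is absorbed for large $n$. ∎

## Appendix B. Proof of Proposition 5.2

We work under $\mathbb Q_c$, which is an ERGM with bounded parameters and is invariant under relabeling the vertices. All bounds are uniform over $c\in\mathcal C$.

A *rooted graph* $G$ has some vertices, the roots, identified with distinct elements of $[n]$. No edge joins two roots. The other vertices are called *free* and are not isolated. Let $\tau(G)$ be the average of $\prod_{e\in G}y_e$ over injective placements of the free vertices outside the roots. Adding an isolated root changes $\tau(G)$ by $O(1/n)$.

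For nonempty $B\subset[n]$, let $D_B$ be this average for one free vertex joined to the roots $B$. Put $d_i=D_{\{i\}}$ and $\lambda=\rho c_\vee$.

The log-odds of $\pi_{ij}$ exceed those of $p$ by
$$
\eta_{ij}=\partial_{ij}R=\frac12\sum_Fc_F\sum_{(u,u')}\tau(F-uu';\ u\mapsto i,\ u'\mapsto j), \tag{B.1}
$$
where $(u,u')$ runs over ordered pairs of adjacent vertices of $F$. Every term has a free vertex. The terms with exactly one add up to $c_\vee(d_i+d_j)+3c_\triangle D_{\{i,j\}}+O(1/n)$.

### B.1. A preliminary bound

Let $\parallel$ denote two disjoint edges, and let $g(z)=\frac12\sum_{m\ge2}c_{K_{1,m}}z^m$.

Apply (5.2) to the graphon that equals $p+z$ when exactly one coordinate is below $\theta$, and $p$ otherwise. As $\theta\to0$, only stars contribute at order $\theta$, and we get
$$
g(z)\le(1-\varepsilon)I_p(p+z). \tag{B.2}
$$
Now let $z\to0$, both in (B.2) and in (5.2) with $W\equiv p+z$. This gives
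$$
\lambda\le1-\varepsilon,\qquad 2\rho(c_\vee+c_\parallel)\le1-\varepsilon. \tag{B.3}
$$

The next proof follows [3] in using the partition function at a slightly larger parameter. Conditioning on all but one vertex was used for ferromagnetic ERGMs in [5].

**Lemma B.1.** *For fixed $|B|$ and $\delta>0$, we have $\mathbb Q_c(|D_B|>\delta)\le e^{-\kappa n}$ for large $n$.*

*Proof.* Let $\alpha=1/(1-\varepsilon)$. By (2.2), (5.2) and compactness of $\mathcal C$, $\log\mathbb E_{\mu_p}e^{\alpha R}=o(n^2)$. Jensen's inequality gives $Z_n(c)\ge1$. So by Hölder's inequality,
$$
\mathbb Q_c(A)\le e^{o(n^2)}\mu_p(A)^\varepsilon\qquad\text{for every event }A.
$$
Assume $1\in B$, and let $y'$ be $y$ with the edges at vertex $1$ set to zero. Fix $\gamma>0$. Hoeffding's inequality and a union bound under $\mu_p$ now give $\mathbb Q_c(\|y'\|_\square>\gamma)\le e^{-\kappa n^2}$.

Condition on a value of $y'$ with $\|y'\|_\square\le\gamma$. Relative to $\mu_p$, the edges at vertex $1$ have density proportional to $e^{R_1}$, where
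$$
R_1=\frac{n-1}2\sum_Fc_F\sum_{u\in V(F)}\tau(F;\,u\mapsto1).
$$
If $F-u$ has an edge, averaging first over its two endpoints shows that $\tau(F;u\mapsto1)=O(\gamma)$. Otherwise $F$ is a star with center $u$. Hence
$$
R_1=(n-1)g(d_1)+O(\gamma n+1).
$$
The variable $d_1$ takes $n$ values, and $\mu_p(d_1=z)\le e^{-(n-1)I_p(p+z)}$. By (B.2), $\mathbb E_{\mu_p}e^{\alpha(n-1)g(d_1)}\le n$. The normalizing constant of the conditional law is again at least $1$. Given $y'$, $D_B$ is linear in the edges at vertex $1$. The inequalities of Hölder and Hoeffding therefore give
$$
\mathbb Q_c(|D_B|>\delta\mid y')\le Cn\,e^{C\gamma n}e^{-2\varepsilon\delta^2n}.
$$
Choose $\gamma$ small. ∎

### B.2. Fluctuations of rooted averages

Let $\bar\xi_i=(n-1)^{-1}\sum_{j\ne i}\xi_{ij}$.

**Lemma B.2.** *Fix $q\in[1,\infty)$ and a rooted graph $G$. Then $\|\tau(G)\|_q=O(n^{-1/2})$ if $G$ has one free vertex, and $\|\tau(G)\|_q=O(n^{-1})$ if it has at least two. Moreover, $\|(1-\lambda)d_i-\bar\xi_i\|_q=O(n^{-1})$.*

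*Proof.* Put
$$
\omega=n^{-1}+\max_{|B|\le L}\|D_B^2\|_q .
$$
Write $X\approx Y$ if $\|X-Y\|_q\le C\omega$. Here $L$ and $C$ may depend on $q$ and on the graphs involved.

*Step 1: products.* Averaging first over one free vertex bounds $|\tau(G)|$ by an average of terms $|D_B|$, plus $O(1/n)$. So $\eta_e^2\approx0$, and hence $\pi_e-p\approx\rho\eta_e$. If $G$ has two nonadjacent free vertices, averaging first over both gives terms $|D_BD_{B'}|$ instead. In that case $\tau(G)\approx0$.

*Step 2: substitution.* Let $uu'$ be an edge of $G$ with $u'$ free. On this edge write $y=\xi+(\pi-p)$. Step 1 and (B.1) give
$$
\tau(G)\approx X+\frac\rho2\sum_Fc_F\sum\tau(G*F). \tag{B.4}
$$
The inner sum is over the ways of gluing an ordered edge of $F$ onto $(u,u')$. The graph $G*F$ is the result after this edge, and any isolated free vertices, are deleted. Placements that fail to be injective contribute $O(1/n)$.

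The term $X$ is $\tau(G)$ with $\xi$ in place of $y$ on $uu'$. Averaging first over the other free vertices produces a local family. So Lemma 4.1 gives $\|X\|_q=O(1/n)$ if $u$ is free, and $\|X\|_q=O(n^{-1/2})$ if $u$ is a root.

*Step 3: at least two free vertices.* Suppose $u,u'$ are adjacent free vertices, both of degree at least two. They remain in every $G*F$ and are nonadjacent there, so $\tau(G)\approx0$. Together with Step 1, this covers every $G$ with at least three free vertices.

The remaining graphs have exactly two free vertices, which are adjacent, and one of them, $u'$, is a leaf. There are two cases.

- If $u$ is joined to a root, then $G*F$ has at least three free vertices unless $F$ is a two-star centered at $u$. In that case $G*F=G$. So $\tau(G)\approx\lambda\tau(G)$.
- If $G$ is a single edge, then $G*F$ has at least three free vertices unless $|F|=2$. In that case again $G*F=G$. So $\tau(G)\approx2\rho(c_\vee+c_\parallel)\tau(G)$.

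By (B.3), $\tau(G)\approx0$ in both cases.

*Step 4: one free vertex.* Apply (B.4) to $d_i$ and to $D_{\{i,j\}}$. Every resulting graph has at least two free vertices, except for the terms that reproduce $d_i$. Hence
$$
(1-\lambda)d_i\approx\bar\xi_i,\qquad \|D_{\{i,j\}}\|_q\le C(n^{-1/2}+\omega). \tag{B.5}
$$
Fix $L$ large enough for (B.5), and for Step 3 applied to the graphs in (B.1). Then $\|\eta_e\|_q\le C(n^{-1/2}+\omega)$. For any $B$, write $y=\xi+(\pi-p)$ on one edge and use $|\pi_e-p|\le|\eta_e|$. This gives
$$
\|D_B\|_q\le C_{|B|}\,(n^{-1/2}+\omega).
$$

By Lemma B.1, $\|D_B^2\|_q\le\delta\|D_B\|_q+e^{-\kappa n/q}$. Thus $\omega\le2/n+C\delta(n^{-1/2}+\omega)$ for large $n$, where $C$ does not depend on $\delta$. A small $\delta$ gives $\omega=O(n^{-1/2})$. Therefore $\|D_B\|_q=O(n^{-1/2})$ for all $B$ and $q$. Using this with $2q$ shows that $\omega=O(1/n)$ for every $L$ and $q$. Step 3 and (B.5) now give the remaining claims. ∎

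In particular, $\|\eta_e\|_q=O(n^{-1/2})$ for every $q$.

### B.3. Completing the proof of Proposition 5.2

The bound on $\rho c_\vee$ is (B.3), and the bound on $t(K_2,y)$ is part of Lemma B.2.

Let $M(F)=\mathbb E_c\prod_{e\in F}y_e$ for a copy of $F$ in $[n]$, so that $\mathbb E_cU_F=N\,M(F)$. By Lemma B.2, $M(F)=O(1/n)$ for every nonempty $F$. Since $y_e^2=\rho+(1-2p)y_e$, we also have:

(∗) *A monomial in $y$ in which some edge has exponent one has mean $O(1/n)$.*

*Case 1: $v(F)\ge4$ and $F$ has no leaf.* Condition on the edges outside a fixed copy of $F$. Up to a constant,
$$
R=\sum_{\emptyset\ne A\subseteq F}\theta_A\,y_A,\qquad y_A=\prod_{e\in A}y_e .
$$
Here $|\theta_A|\le Cn^{2-v(A)}$ and $\theta_{\{e\}}=\eta_e+O(1/n)$.

Write $e^{\theta_Ay_A}=1+f_A$, where $|f_A|\le C|\theta_A|$, and expand the product over $A$. Under $\mu_p$, the term $y_F\prod_{A\in\mathcal A}f_A$ has mean zero unless $\mathcal A$ covers the edges of $F$. The normalizing constant is at least $1$. So
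$$
|M(F)|\le C\sum_{\mathcal A\text{ covers }F}\mathbb E_c\prod_{A\in\mathcal A}|\theta_A| .
$$
In every $L^q$, a single edge contributes $O(n^{-1/2})$, a set on three vertices $O(n^{-1})$, and a larger set $O(n^{-2})$. The graph $F$ has at least four edges, and at least two of them lie outside any given three vertices. Hence every cover contributes $O(n^{-2})$, and $M(F)=O(n^{-2})$.

*Case 2: $v(F)\ge4$ and $F$ has a leaf.* Delete the leaf and make its neighbor the root $1$. The resulting graph $G$ has at least two free vertices.

In the expansion of $d_1\tau(G)$, the vertex from $d_1$ meets the copy of $G$ with probability $O(1/n)$. When it does, some edge still has exponent one. So (∗) gives $\mathbb E_c[d_1\tau(G)]=M(F)+O(n^{-2})$. By Lemma B.2, symmetry and (4.2),
$$
(1-\lambda)M(F)=\mathbb E_c[\bar\xi_1\tau(G)]+O(n^{-2})=\mathbb E_c[w_{12}\,\partial_{12}\tau(G)]+O(n^{-2}).
$$
Now $(n-1)\partial_{12}\tau(G)$ is a sum of boundedly many averages $\tau(G')$, each with a free vertex. Since $|w_{12}-\rho|\le|\eta_{12}|$,
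$$
\mathbb E_c[w_{12}\tau(G')]=\rho\,\mathbb E_c\tau(G')+O\big(\|\eta_{12}\|_2\|\tau(G')\|_2\big)=O(1/n).
$$
Therefore $M(F)=O(n^{-2})$.

*Case 3: $F=\vee$ or $F=\triangle$.* Let $Y=y_{13}$ or $Y=y_{13}y_{23}$, respectively. Then $M(F)=\mathbb E_c[(\pi_{12}-p)Y]$. By Taylor's formula, for constants $\rho_2$ and $\rho_3$,
$$
\pi_{12}-p=\rho\eta_{12}+\rho_2\eta_{12}^2+\rho_3\eta_{12}^3+O(\eta_{12}^4).
$$
The remainder contributes $O(n^{-2})$.

Expand the three powers using (B.1). Call it a *collision* when a free vertex lands on vertex $3$ or on a free vertex of another factor. Placements with two or more collisions have total weight $O(n^{-2})$.

With no collision, the monomial is a simple graph. If it has at least four vertices, Cases 1 and 2 bound its mean by $O(n^{-2})$. The only exception is the term $\lambda d_1$ when $Y=y_{13}$, which contributes $\lambda M(\vee)+O(n^{-2})$.

Placements with one collision have weight $O(1/n)$. By (∗), they contribute $O(n^{-2})$ unless no edge has exponent one. That requires a single free vertex in total, which lands on $3$ and has the same neighbors as $3$ has in $Y$. Up to $O(n^{-2})$, such terms contribute $\lambda\,\mathbb E_cy_{13}^2/n$ for the two-star, and $3\rho c_\triangle\,\mathbb E_c[y_{13}^2y_{23}^2]/n$ for the triangle. These two expectations are $\rho+O(1/n)$ and $\rho^2+O(1/n)$. Hence
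$$
M(\vee)=\frac{\lambda\rho}{(1-\lambda)n}+O(n^{-2}),\qquad M(\triangle)=\frac{3\rho^3c_\triangle}{n}+O(n^{-2}).
$$
Multiplying by $N$ in all three cases proves the proposition. ∎

## References

[1] Besag, J. (1975). Statistical analysis of non-lattice data. *The Statistician* 24.

[2] Bhamidi, S., Bresler, G. and Sly, A. (2011). Mixing time of exponential random graphs. *Ann. Appl. Probab.* 21.

[3] Bhattacharya, B. B. and Mukherjee, S. (2018). Inference in Ising models. *Bernoulli* 24. arXiv:1507.07055.

[4] Bresler, G. and Nagaraj, D. (2018). Optimal single sample tests for structured versus unstructured network data. *COLT*.

[5] Bresler, G., Nagaraj, D. and Nichani, E. (2024). Metastable mixing of Markov chains: efficiently sampling low temperature exponential random graphs. *Ann. Appl. Probab.* 34.

[6] Chatterjee, S. (2007). Estimation in spin glasses: a first step. *Ann. Statist.* 35.

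[7] Chatterjee, S. (2007). Stein's method for concentration inequalities. *Probab. Theory Related Fields* 138.

[8] Chatterjee, S. and Dembo, A. (2016). Nonlinear large deviations. *Adv. Math.* 299.

[9] Chatterjee, S. and Dey, P. S. (2010). Applications of Stein's method for concentration inequalities. *Ann. Probab.* 38.

[10] Chatterjee, S. and Diaconis, P. (2013). Estimating and understanding exponential random graph models. *Ann. Statist.* 41.

[11] Dagan, Y., Daskalakis, C., Dikkala, N. and Kandiros, A. V. (2021). Learning Ising models from one or multiple samples. *STOC*.

[12] Fang, X., Liu, S.-H., Shao, Q.-M. and Zhao, Y.-K. (2024). Normal approximation for exponential random graphs. arXiv preprint.

[13] Fang, X., Liu, S.-H., Su, Z. et al. (2025). Conditional central limit theorems for exponential random graphs. arXiv preprint.

[14] Frank, O. and Strauss, D. (1986). Markov graphs. *J. Amer. Statist. Assoc.* 81.

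[15] Ghosal, P. and Mukherjee, S. (2020). Joint estimation of parameters in Ising model. *Ann. Statist.* 48.

[16] Janson, S. (1994). Orthogonal decompositions and functional limit theorems for random graph statistics. *Mem. Amer. Math. Soc.* 111.

[17] Mukherjee, S., Mukherjee, S. and Karmakar, S. (2026). Joint estimation in Potts model. arXiv:2604.04638.

[18] Mukherjee, S., Son, J. and Bhattacharya, B. B. (2022). Estimation in tensor Ising models. *Inf. Inference* 11.

[19] Mukherjee, S. and Xu, Y. (2023). Statistics of the two star ERGM. *Bernoulli* 29.

[20] Stewart, J. R. and Schweinberger, M. (2020). Pseudo-likelihood-based M-estimation of random graphs with dependent edges and parameter vectors of increasing dimension. arXiv:2012.07167.

[21] Strauss, D. and Ikeda, M. (1990). Pseudolikelihood estimation for social networks. *J. Amer. Statist. Assoc.* 85.

[22] Winstein, V. (2025). Quantitative central limit theorems for exponential random graphs. arXiv preprint.
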